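# Correlations of S-matrix poles for chaotic systems with time-reversal invariance: from the mean density to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complex symmetric matrices ${\cal H}=H-iWW^T$, where $H$ is an $N\times N$ matrix from the Gaussian Orthogonal Ensemble and $W$ couples it to $M$ open channels. Their eigenvalues model the resonances of a time-reversal invariant chaotic system. For every $k$, every $M$ and arbitrary coupling strengths, we prove that the local $k$-point correlation function converges as $N\to\infty$, and we give the limit as an explicit integral over a bounded domain. The case $k=1$ is the width distribution studied by Sommers, Fyodorov and Titov, which we refine to the joint law of the width and the Petermann factor. The pair correlation at a small separation $\delta$ vanishes as $|\delta|^2$ for one channel and as $|\delta|^2\ln(1/|\delta|)$ for two or more channels.

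---

When a quantum or wave system is opened, its energy levels move into the lower half of the complex plane and become resonances, the poles of the scattering matrix. In chaotic cavities long sequences of such poles can be measured even when they overlap [1]. Their pattern is irregular and has to be described statistically. The distribution of widths is only the first level of that description. Spacings, repulsion and fluctuations of the number of poles all require correlation functions.

On the scale of the mean level spacing these functions are expected to depend only on symmetry and on the coupling to the continuum. The standard model [2,3], reviewed in [4], identifies the poles with the eigenvalues of ${\cal H}=H-iWW^\dagger$. The random matrix $H$ represents the closed system, and the $M$ columns of $W$ represent the channels. If time-reversal invariance (TRI) holds, $W$ is real and $H$ belongs to the Gaussian Orthogonal Ensemble (GOE).

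For broken TRI the problem is solved. Fyodorov and Sommers found the mean density [5], and Fyodorov and Khoruzhenko expressed all correlation functions as determinants [6].

For preserved TRI, Sommers, Fyodorov and Titov [7] obtained the mean density for any $M$ from the supersymmetric $\sigma$-model. Kurilov and Ostrovsky [8] have since given a $\sigma$-model treatment of the mean density for any symmetry class and coupling. More is known for $M=1$. The joint density of all $N$ poles is explicit [3,9], and Fyodorov and Osman [10] found the joint law of one width and its non-orthogonality (Petermann) factor. Li and Valkó [11] constructed the limiting point process for a circular version of that model. To our knowledge, however, no formula for a limiting correlation function of order $k\ge2$ is available with TRI, even for one channel.

Here we obtain these functions for all $k$, all $M$ and all couplings, Eqs. (19)–(21), with a proof of convergence. We then use them to determine the repulsion between two resonances, Eq. (25).

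There has been related progress on complex symmetric matrices with independent Gaussian entries, which are strongly non-Hermitian and have no channel structure. Akemann, Fyodorov and Savin [12] found the joint law of one eigenvalue and its eigenvector by the Kac–Rice method of [13]. Xiao, Chen and Ryu [14] found the joint eigenvalue density and a logarithmic correction to the repulsion, known earlier for $2\times2$ matrices [15].

We borrow two tools. One is the counting of eigenvalues together with their vectors, in the form of a partial Schur decomposition [13,16]. The other is the duality between GOE characteristic polynomials and quaternion matrix integrals [17]. What is specific to our problem is that $H$ is real, so that prescribing $k$ resonance states fixes $H$ on a real subspace of dimension $2k$. The symmetry of $H$ on that subspace gives constraints which can be solved explicitly.

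Let $H$ have density proportional to $\exp(-\frac N4{\rm Tr}H^2)$, and let $W$ be real with $W^TW=\gamma={\rm diag}(\gamma_1,\dots,\gamma_M)>0$. We keep $k$, $M$, the $\gamma_a$ and an energy $X\in(-2,2)$ fixed as $N\to\infty$. With $\sigma=(1-X^2/4)^{1/2}$ put

$$
z=X+\epsilon\zeta,\qquad \epsilon=\frac1{N\sigma},\qquad s=-{\rm Im}\,\zeta,\qquad g_a=\frac{\gamma_a+\gamma_a^{-1}}{2\sigma}\ge1,\qquad h_a=\sqrt{g_a^2-1}. \tag{1}
$$

The mean level spacing is $\pi\epsilon$. We write $g,h$ for the diagonal matrices with entries $g_a,h_a$, and a bar for complex conjugation. If $z^{(n)}$ are the eigenvalues of ${\cal H}$, the correlation functions are

$$
R_k^{(N)}(\zeta_1,\dots,\zeta_k)=\epsilon^{2k}\Big\langle\sum_{n_1,\dots,n_k\ {\rm distinct}}\ \prod_{j=1}^k\delta^2\big(z_j-z^{(n_j)}\big)\Big\rangle . \tag{2}
$$

The width distribution $\rho_X(y)$ of [7] is the limit of $\pi R_1^{(N)}$ at $s=-y$.

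Almost surely the eigenvalues are simple, because the discriminant is a polynomial in $H$ which is nonzero for diagonal $H$ with widely spaced entries. Almost surely they also have ${\rm Im}\,z<0$, because a real eigenvalue requires an eigenvector of $H$ annihilated by $W^T$.

We begin with an identity for a fixed matrix with simple spectrum. Let $V=(v_1,\dots,v_k)$ be a complex $N\times k$ matrix. Let $T$ be upper triangular, with diagonal $z_1,\dots,z_k$ and entries $t_{jl}$ above it. Then

$$
\sum_{n_1,\dots,n_k\ {\rm distinct}}\prod_j\delta^2\big(z_j-z^{(n_j)}\big)=\frac{\prod_{j<l}|z_j-z_l|^2}{\pi^k}\int dV\,dt\;\delta(V^\dagger V-1)\,\delta({\cal H}V-VT)\prod_j|\det(z_j-{\cal H}')|^2 , \tag{3}
$$

where ${\cal H}'$ is the operator induced by ${\cal H}$ on $\mathbb C^N/{\rm span}\,V$, and $\delta(V^\dagger V-1)=\prod_j\delta(|v_j|^2-1)\prod_{j<l}\delta^2(v_j^\dagger v_l)$.

To prove this for $k=1$, fix one component of $v$ to be $1$. At a zero of the map $(z,v)\mapsto({\cal H}-z)v$ the complex Jacobian is $\pm\det(z-{\cal H}')$. Changing to the normalization $|v|=1$ introduces $\delta(|v|^2-1)/\pi$. Repeating this step on successive quotient spaces gives (3).

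Products of $\delta$-functions denote the usual coarea measure on the common zero set of their arguments. In the joint space of $(H,V,t,z)$, the arguments have independent differentials wherever the $z_j$ are distinct simple eigenvalues, that is, wherever the weight in (3) is nonzero. This measure does not depend on which variables are eliminated. We may therefore average (3) by eliminating entries of $H$.

We need the $2k$ columns of $\Psi=(V,\bar V)$ to be linearly independent. This holds almost surely once $N\ge(2k+1)M+4k$. Indeed, $V$ has the same span as $k$ eigenvectors $\psi_j=-i(z_j-H)^{-1}WW^T\psi_j$. A linear dependence would give

$$
w_n^Tf(E_n)=0\ \ \text{for all }n,\qquad f(E)={\rm Re}\sum_j\frac{b_j}{z_j-E},
$$

with $b_j\in\mathbb C^M$ not all zero. Here $E_n,e_n$ are the eigenvalues and eigenvectors of $H$, and $w_n=W^Te_n$. The function $f$ depends on $2k(M+1)$ real parameters and has at most $2k-1$ real zeros. Given the $E_n$, the vectors $w_1,\dots,w_{N-M}$ have a joint density, and at least $N-M-2k+1$ of them would be confined to hyperplanes. This number exceeds the number of parameters, so the event has probability zero.

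Introduce $U=W^TV=(u_1,\dots,u_k)$, $C=V^TV$ and

$$
G=\Psi^\dagger\Psi=\begin{pmatrix}1&\bar C\\ C&1\end{pmatrix},\qquad {\cal U}=(U,\bar U),\qquad \Theta=\begin{pmatrix}T&0\\0&\bar T\end{pmatrix},\qquad \Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{4}
$$

Independence of the columns means $\|C\|<1$ in operator norm. Since $H$ is real, ${\cal H}V=VT$ is equivalent to $H\Psi=\Psi\Theta+iW{\cal U}\Lambda$.

Write $G=L^\dagger L$ with $L$ upper triangular, so that $\Psi L^{-1}$ is an orthonormal frame. Let $A$ be the block of $H$ in this frame, and $B$ the block connecting the frame to its orthogonal complement. Both are now fixed:

$$
\begin{gathered}
A=\theta+x^\dagger\tilde x,\qquad B^\dagger B=\tilde x^\dagger(1-xx^\dagger)\tilde x,\\
\theta=L\Theta L^{-1},\qquad x=\gamma^{-1/2}\,{\cal U}L^{-1},\qquad \tilde x=i\gamma^{1/2}\,{\cal U}\Lambda L^{-1}.
\end{gathered}\tag{5}
$$

The remaining block $H'$ is an unconstrained GOE matrix of size $N-2k$, with the same variances as $H$. The matrix $A$ is Hermitian exactly when

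$$
T-T^\dagger=-2iU^\dagger U,\qquad CT=T^TC . \tag{6}
$$

The Jacobians are easiest to find in real notation. Let $\Phi$ and $\Xi$ be the real $N\times2k$ matrices formed by the real and imaginary parts of the columns of $V$ and of $VT+iWW^TV$. Then $G_r=\Phi^T\Phi$ has determinant $4^{-k}\det G$. Four factors arise.

(a) Multiply $H\Phi-\Xi$ on the right by $G_r^{-1/2}$, and resolve it along the frame $\Phi G_r^{-1/2}$ and its complement. This turns $\delta(H\Phi-\Xi)$ into the $\delta$-functions fixing $A$ and $B$, times
$$(\det G_r)^{(2k-1-N)/2}\prod_{m<n}\delta\big((\Phi^T\Xi-\Xi^T\Phi)_{mn}\big).$$
The Gaussian density of $(A,B)$ is $2^{-k}(N/2\pi)^{kN-k^2+k/2}\exp[-\frac N4({\rm Tr}A^2+2{\rm Tr}B^\dagger B)]$.

(b) Apply the Wishart integration formula [18] to the $N-M$ rows of $\Phi$ orthogonal to the channels. With $\Gamma_n(p)=\pi^{n(n-1)/4}\prod_{i=0}^{n-1}\Gamma(p-i/2)$, it replaces $d\Phi$ by
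$$\frac{\pi^{k(N-M)}(\det\gamma)^{-k}}{\Gamma_{2k}\big(\frac{N-M}2\big)}\,\big[\det G_r\,\det(1-xx^\dagger)\big]^{(N-M-2k-1)/2}\,dG_r\,dU,\qquad \|x\|<1 .$$

(c) Passing from $G_r$ to the entries of $V^\dagger V$ and $C$ gives $1/4$ for each $2\times2$ block on or above the diagonal. Writing the constraints of (a) in the complex form (6) gives $4$ for each block above the diagonal. Together with the powers of $\det G_r$, this leaves $2^{kM}(\det G)^{-1-M/2}$.

(d) The first constraint in (6) sets $t_{jl}=-2iu_j^\dagger u_l$ and leaves $\prod_j\delta(|u_j|^2-\epsilon s_j)$. The second reads

$$
(z_l-z_j)C_{jl}=\sum_{i<j}t_{ij}C_{il}-\sum_{i<l}C_{ji}t_{il},\qquad j<l . \tag{7}
$$

By induction on $j+l$, it determines the symmetric matrix $C$ linearly from its diagonal entries $c_j=C_{jj}$. Its Jacobian cancels the factor $\prod_{j<l}|z_j-z_l|^2$ in (3).

Let $\langle\cdot\rangle_U$ denote the average over independent, uniformly distributed directions of the $u_j\in\mathbb C^M$. Collecting the factors, we obtain the exact formula

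$$
R_k^{(N)}=\frac{K_N\,\epsilon^{k(M+1)}}{(\det\gamma)^k}\prod_j\frac{(2\pi)^Ms_j^{M-1}}{(M-1)!}\left\langle\int\prod_jd^2c_j\,\frac{{\cal G}_N}{(\det G)^{1+M/2}}\Big\langle\prod_j|\det(z_j-{\cal H}')|^2\Big\rangle_{H'}\right\rangle_U . \tag{8}
$$

The integral runs over $\|C\|<1$, $\|x\|<1$, and

$$
\begin{aligned}
{\cal G}_N&=\det(1-xx^\dagger)^{(N-M-2k-1)/2}\;e^{-\frac N4({\rm Tr}A^2+2{\rm Tr}B^\dagger B)},\\
K_N&=\frac{\pi^{k(N-M-1)}}{2^k\,\Gamma_{2k}\big(\frac{N-M}2\big)}\Big(\frac N{2\pi}\Big)^{kN-k^2+k/2}\simeq\frac{e^{kN}(N/2)^{k(M+1)}}{\pi^{kM}(2\pi)^{2k}} .
\end{aligned}\tag{9}
$$

The last step is Stirling's formula. Throughout, $\simeq$ means that the ratio tends to one.

We next express $\det(z-{\cal H}')$ through $H'$. For distinct $z_j$ we have $T=S\,{\rm diag}(z_j)S^{-1}$, and $(SS^T)^{-1}$ is an invertible solution of (7). Hence $\det C\ne0$ for almost all $c$.

Let $O$ be a real orthonormal frame of the complement of $\Psi$, and let $W_\perp=O^TW$. Write the symmetric bilinear form of $z-{\cal H}$ in the basis $(V,\bar V,O)$, using

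$$
(z-{\cal H})V=V(z-T),\qquad (z-{\cal H})\bar V=\bar V(z-\bar T)+2iW\bar U .
$$

Its first block column is $\big(C(z-T),\ z-T,\ 0\big)$. Take the Schur complement of $C(z-T)$ and use $\det(z-{\cal H})=\det(z-T)\det(z-{\cal H}')$. The result is

$$
|\det(z-{\cal H}')|=\frac{|\det C|}{\det G}\,|\det{\cal M}(z)|,\qquad
{\cal M}(z)=\begin{pmatrix}D(z)+2iU^\dagger\bar U&2iU^\dagger W_\perp^T\\ 2iW_\perp\bar U&z-H'+iW_\perp W_\perp^T\end{pmatrix}, \tag{10}
$$

where

$$
D(z)=\bar C(z-\bar T)-(z-T)C^{-1}. \tag{11}
$$

By (6), both $D$ and ${\cal M}$ are symmetric. We choose $O$ so that $W_\perp$ consists of the block $(\gamma-{\cal U}G^{-1}{\cal U}^\dagger)^{1/2}$ followed by zero rows.

From now on we write $X+\epsilon T$ and $\epsilon^{1/2}U$ in place of $T$ and $U$. Equations (6), (7) and (11) then hold with $\zeta$ in place of $z$, and $|u_j|^2=s_j$. The matrices $A,B,\theta,x,\tilde x$ keep their meaning.

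To average over $H'$ we use quaternion determinants. Let $\Omega=1\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A matrix ${\cal A}$ is self-dual if $\Omega{\cal A}$ is antisymmetric, and then ${\rm qdet}\,{\cal A}={\rm Pf}(\Omega{\cal A})/{\rm Pf}\,\Omega$. Thus $({\rm qdet}\,{\cal A})^2=\det{\cal A}$, and ${\rm qdet}({\cal M}\otimes1_2)=\det{\cal M}$ for symmetric ${\cal M}$.

The product $\prod_j|\det{\cal M}(z_j)|^2$ is therefore the qdet of the direct sum ${\cal A}$ of the matrices ${\cal M}(z_j)\otimes1_2$ and their conjugates. Write it as the Grassmann integral of $\exp(\frac12\chi^T\Omega{\cal A}\chi)$. Each row $p$ of $H'$ carries a vector $\chi_p$ with $4k$ components. Let $Y$ be a Hermitian self-dual $4k\times4k$ matrix with density proportional to $\exp(-\frac N4{\rm Tr}Y^2)$. Two Gaussian integrations give

$$
\Big\langle e^{-\frac12\sum_{p,p'}H'_{pp'}\chi_p^T\Omega\chi_{p'}}\Big\rangle_{H'}=e^{\frac1{4N}\sum_{p,p'}(\chi_p^T\Omega\chi_{p'})^2}=\Big\langle e^{\frac i2\sum_p\chi_p^T\Omega Y\chi_p}\Big\rangle_Y . \tag{12}
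$$

Under the average we may thus replace $-H'$ by $iY$. This is the duality of [17].

Put $\hat\zeta={\rm diag}(\zeta_1,\dots,\zeta_k,\bar\zeta_1,\dots,\bar\zeta_k)\otimes1_2$ and $\hat\Lambda=\Lambda\otimes1_2$. The rows on which $W_\perp$ vanishes now decouple, so that

$$
\Big\langle\prod_j|\det{\cal M}(z_j)|^2\Big\rangle_{H'}=\epsilon^{2k^2}\big\langle({\rm qdet}\,q)^{N-2k-M}\,{\cal P}(q)\big\rangle_Y,\qquad q=X+\epsilon\hat\zeta+iY . \tag{13}
$$

Here ${\cal P}(q)$ is the qdet coming from the first $k+M$ rows of each ${\cal M}$, in the rescaled variables. It is a polynomial in $q$ of degree at most $2kM$.

The average in (13) can be evaluated by Laplace's method. The integrand is a polynomial times a Gaussian, so we may shift $Y\to Y+i(X/2+\epsilon\hat\zeta)$. Then $q=X/2+iY$, and the weight becomes

$$
\exp\Big[-\frac N4{\rm Tr}\big(Y+\tfrac{iX}2\big)^2-\frac i{2\sigma}{\rm Tr}\,\hat\zeta\big(Y+\tfrac{iX}2\big)+\frac{{\rm Tr}\,\hat\zeta^2}{4N\sigma^2}\Big].
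$$

Diagonalizing $Y$ gives $2k$ doubly degenerate eigenvalues $y_m$, the Jacobian $\prod_{m<n}(y_m-y_n)^4$, and the factor $\prod_me^{N{\cal L}(y_m)}$ with

$$
{\cal L}(y)=-\tfrac12(y+iX/2)^2+\ln(X/2+iy).
$$

On the real line ${\rm Re}\,{\cal L}$ attains its maximum only at $y=\pm\sigma$. At these points ${\cal L}'=0$ and ${\rm Re}\,{\cal L}''=-2\sigma^2$. Moreover ${\cal L}(\sigma)+{\cal L}(-\sigma)=X^2/2-1$, and the two values ${\cal L}''(\pm\sigma)$ are complex conjugates with product $4\sigma^2$.

The fluctuations around a saddle, and the normalization of $Y$, are given by Mehta's integral [18]: for ${\rm Re}\,\alpha>0$,

$$
\int_{\mathbb R^n}\prod_{i<j}(y_i-y_j)^4\,e^{-\frac\alpha2\sum y_i^2}\,dy=\alpha^{-n^2+n/2}Z_n,\qquad Z_n=(2\pi)^{n/2}\prod_{j=1}^n\frac{(2j)!}2 .
$$

A saddle with $k+p$ eigenvalues at $+\sigma$ therefore has relative order $N^{-2p^2}$. Only the $\binom{2k}k$ saddles with $p=0$ survive. Each carries a factor $(2\sigma)^{4k^2}$ from the Jacobian and has ${\rm qdet}\,q=1$.

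At these saddles $Y=\sigma Q$, where $Q$ is Hermitian and self-dual with $Q^2=1$ and ${\rm Tr}\,Q=0$. Let $dQ$ be the invariant probability measure on this compact manifold, which is $Sp(2k)/Sp(k)\times Sp(k)$. The average in (13) equals

$$
\nu_kN^{2k^2}(2\sigma)^{2k^2+k}\,e^{kN(X^2/2-1)+\frac X\sigma\sum_j{\rm Re}\,\zeta_j}\left[\int dQ\,e^{-\frac i2{\rm Tr}\,\hat\zeta Q}\,{\cal P}\big(\tfrac X2+i\sigma Q\big)+o(1)\right], \tag{14}
$$

where $\nu_k=\binom{2k}kZ_k^2/Z_{2k}=\prod_{j=1}^k(2j-1)!/(2k+2j-1)!$. By linearity in ${\cal P}$, the error is uniform when the $\zeta_j$ and the coefficients of ${\cal P}$ stay bounded.

To evaluate ${\cal P}$ on this manifold we define two block-diagonal matrices, ordered in the same way as $\hat\zeta$:

- $\hat D$, of size $4k^2\times4k^2$, has the blocks $D(\zeta_1),\dots,D(\zeta_k),\overline{D(\zeta_1)},\dots,\overline{D(\zeta_k)}$, each taken twice.
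- $\hat u_a$, of size $4k\times4k^2$, has its first $2k$ blocks equal to the $a$-th row of $\bar U$ and its last $2k$ blocks equal to the $a$-th row of $U$.

At fixed $U$ and $C$, the nonzero block of $W_\perp$ tends to $\gamma^{1/2}$. A Schur complement then shows that ${\cal P}(q)$ tends to

$$
\prod_a{\rm qdet}(q+i\gamma_a\hat\Lambda)\ \ {\rm qdet}\Big(\hat D+2i\sum_a\hat u_a^T\big[\hat\Lambda-2i\gamma_a\hat\Lambda(q+i\gamma_a\hat\Lambda)^{-1}\hat\Lambda\big]\hat u_a\Big).
$$

Set $\hat\lambda=\frac12(Q\hat\Lambda+\hat\Lambda Q)$ and $Q_\perp=Q-\hat\Lambda\hat\lambda$. The matrix $\hat\lambda$ commutes with $Q$ and $\hat\Lambda$, while $Q_\perp$ anticommutes with $\hat\Lambda$. By the cosine–sine decomposition, a rotation in $Sp(k)\times Sp(k)$ brings $Q$ to a direct sum of $k$ blocks

$$
\begin{pmatrix}\lambda_j&\sqrt{1-\lambda_j^2}\\ \sqrt{1-\lambda_j^2}&-\lambda_j\end{pmatrix}\otimes1_2,\qquad -1\le\lambda_j\le1 .
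$$

The $\lambda_j$ are the eigenvalues of $\hat\lambda$, each occurring four times. For $q=X/2+i\sigma Q$ we have $(q+i\gamma_a\hat\Lambda)(X-q-i\gamma_a\hat\Lambda)=2\sigma\gamma_a(g_a+\hat\lambda)$, and we find

$$
\begin{gathered}
{\rm qdet}(q+i\gamma_a\hat\Lambda)=(2\sigma\gamma_a)^k\prod_j(g_a+\lambda_j),\\
\hat\Lambda-2i\gamma_a\hat\Lambda(q+i\gamma_a\hat\Lambda)^{-1}\hat\Lambda=(g_a+\hat\lambda)^{-1}\big(h_a\hat\Lambda e^{i\varphi_a\hat\Lambda}+Q_\perp\big),
\end{gathered}\tag{15}
$$

where $h_ae^{i\varphi_a}=(\gamma_a^{-1}-\gamma_a-iX)/2\sigma$.

The same phases appear in ${\cal G}_N$. At fixed $U$ and $C$ the matrices $x,\tilde x$ are of order $\epsilon^{1/2}$. Since ${\rm Tr}A$ is real, (5) gives

$$
{\rm Tr}(A-X)=\epsilon\Big(2\sum_j{\rm Re}\,\zeta_j+\frac i2{\rm Tr}\,G^{-1}[{\cal U}^\dagger{\cal U},\Lambda]\Big).
$$

Expanding (9), with $\varphi={\rm diag}(\varphi_a)$, we obtain

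$$
{\cal G}_N\simeq\exp\left[-\frac{kNX^2}2-\frac X\sigma\sum_j{\rm Re}\,\zeta_j-{\rm Tr}\,G^{-1}\begin{pmatrix}U^\dagger gU&U^\dagger he^{i\varphi}\bar U\\ U^The^{-i\varphi}U&U^Tg\bar U\end{pmatrix}\right]. \tag{16}
$$

The substitution $U\to e^{i\varphi/2}U$ preserves $T$, $C$ and the average over $U$. It removes the phases from (15) and (16) simultaneously, so the couplings enter only through the $g_a$.

It remains to justify taking the limit under the integral in (8). This needs an argument, because the integrand contains negative powers of $\det G$, which vanishes at $\|C\|=1$. Let all $\zeta_j$ lie in a compact subset of the open lower half-plane. The estimates below use only (6), and do not require the $\zeta_j$ to be distinct.

First, $|\det C|^{2k}{\cal P}$ has uniformly bounded coefficients. Its square is the determinant of the matrix defining ${\cal P}$, with the first $k$ rows of each block multiplied by $C$ or $\bar C$. The entries of that matrix are bounded for bounded $q$, because $CD(\zeta)=C\bar C(\zeta-\bar T)-(\zeta-T)^T$. A polynomial of bounded degree that is bounded on a ball has bounded coefficients.

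Second, ${\cal G}_N$ controls every negative power of $\det G$. Let $x_j,\tilde x_j$, $j=1,\dots,2k$, be the columns of $x,\tilde x$, and put

$$
\Pi_j=1-\sum_{i<j}x_ix_i^\dagger,\quad p_j=x_j^\dagger\Pi_j^{-1}x_j,\quad \ell_j=-\ln(1-p_j),\quad \beta_j=\tilde x_j^\dagger\big(\Pi_j-\tfrac12x_jx_j^\dagger\big)\tilde x_j\ge0 .
$$

Write $\ell=\sum\ell_j$ and $\beta=\sum\beta_j$, so that $\det(1-xx^\dagger)=e^{-\ell}$. The matrix $\theta$ is upper triangular, and its diagonal entries $\theta_j$ are the $z_j$ and their conjugates. Hence $A_{ij}=x_i^\dagger\tilde x_j$ for $i>j$, and $A_{jj}=\theta_j+x_j^\dagger\tilde x_j$ is real. Substituting this into (5) gives

$$
{\rm Tr}A^2+2{\rm Tr}B^\dagger B=\sum_j\Big[{\rm Re}(\theta_j^2)+2\,{\rm Re}\,\theta_j\;{\rm Re}(x_j^\dagger\tilde x_j)+2\beta_j\Big]. \tag{17}
$$

By the Cauchy–Schwarz inequality,

$$
|x_j^\dagger\tilde x_j|^2\le\frac{\beta_j\,p_j}{1-p_j/2}\le\beta_j\ell_j\le\tfrac14(\beta_j+\ell_j)^2 .
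$$

Set ${\cal S}=N(\ell+\beta)$ and $\eta=(2-|X|)/8>0$. For large $N$, (9) and (17) imply

$$
e^{kNX^2/2}\,{\cal G}_N\le{\rm const}\cdot e^{-\eta{\cal S}} . \tag{18}
$$

We also have $\|x\|^2\le\ell$. From $\Pi_j-\frac12x_jx_j^\dagger\ge1-xx^\dagger\ge e^{-\ell}$ we get $\|\tilde x\|^2\le\beta e^\ell$. Since $A$ is Hermitian, the off-diagonal entries of $\theta$ are at most $2\|x^\dagger\tilde x\|$ in modulus. Those of the triangular matrix $(\theta-X)/\epsilon$ are therefore $O({\cal S}e^{{\cal S}/N})$.

The matrix $L\Lambda L^{-1}$ is the difference between the spectral projections of $(\theta-X)/\epsilon$ for the lower and upper half-planes. Integrating the resolvent along contours at a fixed distance from the spectrum gives

$$
\|L\Lambda L^{-1}\|\le{\rm const}\,\big(1+{\cal S}e^{{\cal S}/N}\big)^{2k-1}.
$$

On the other hand, $\Lambda G\Lambda=2-G$ implies $\|L\Lambda L^{-1}\|^2=(1+\|C\|)/(1-\|C\|)$, and $\det G\ge(1-\|C\|)^k$. Any fixed negative power of $\det G$ is thus absorbed by (18) once $N$ is large.

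The integrand of (8), including its prefactor, is therefore bounded uniformly in $N$, and it is supported in $|c_j|<1$. Suppose the arguments converge, as $N\to\infty$, to distinct points $\zeta_j$. Then the integrand converges outside the null sets $\|C\|=1$ and $\det C=0$, and bounded convergence applies. All powers of $N$, $\sigma$ and $\gamma_a$ cancel between (8), (9) and (13)–(16), as do the exponentials containing $N$ or $X$.

We have proved the following statement, which is the main result of this paper. *For all $k,M\ge1$, all $\gamma_a>0$ and all $|X|<2$, the function $R_k^{(N)}$ converges, locally uniformly for distinct $\zeta_1,\dots,\zeta_k$ in the open lower half-plane, to*

$$
R_k(\zeta_1,\dots,\zeta_k)=\kappa_k\prod_{j=1}^k\frac{2^Ms_j^{M-1}}{(M-1)!}\left\langle\int_{\|C\|<1}d^2c_1\cdots d^2c_k\;{\cal W}\right\rangle_U,\qquad
\kappa_k=\frac{4^{k^2}}{(2\pi)^{2k}}\prod_{j=1}^k\frac{(2j-1)!}{(2k+2j-1)!}, \tag{19}
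$$

*where*

$$
{\cal W}=\frac{|\det C|^{2k}\,F}{\det(1-\bar CC)^{2k+1+M/2}}\exp\left[-{\rm Tr}\begin{pmatrix}1&\bar C\\ C&1\end{pmatrix}^{-1}\begin{pmatrix}U^\dagger gU&U^\dagger h\bar U\\ U^ThU&U^Tg\bar U\end{pmatrix}\right], \tag{20}
$$

$$
F=\int dQ\;e^{-\frac i2{\rm Tr}\,\hat\zeta Q}\prod_{a=1}^M\prod_{j=1}^k(g_a+\lambda_j)\ \ {\rm qdet}\Big[\hat D+2i\sum_{a=1}^M\hat u_a^T(g_a+\hat\lambda)^{-1}\big(h_a\hat\Lambda+Q_\perp\big)\hat u_a\Big]. \tag{21}
$$

*The columns $u_j\in\mathbb C^M$ of $U$ are independent and uniform on the spheres $|u_j|^2=s_j$. The matrix $T$ is upper triangular, with $T_{jj}=\zeta_j$ and $T_{jl}=-2iu_j^\dagger u_l$ for $j<l$. The matrix $C$ is the symmetric solution of $CT=T^TC$ with diagonal $c_1,\dots,c_k$, and $\hat D$ is built from (11).*

The proof gives two further facts. The weight ${\cal W}$ is nonnegative and bounded when the $\zeta_j$ range over a compact set, including at coinciding points. Also, any bounded continuous function of $T$ and $C$ that is independent of the phases of the $v_j$ may be inserted in (2) and (19). The formula therefore describes the non-orthogonality of the resonance states jointly with the poles.

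We turn to special cases. For $k=1$ the $Q$-manifold is a four-dimensional sphere, $\lambda$ has density $\frac34(1-\lambda^2)$, and $\kappa_1=1/6\pi^2$. Since $D(\zeta)=-2is\bar c$, Eq. (21) becomes

$$
F=3\int_{-1}^1d\lambda\,(1-\lambda^2)e^{-2s\lambda}\prod_a(g_a+\lambda)\left\{\Big|sc-\sum_a\frac{h_au_a^2}{g_a+\lambda}\Big|^2+(1-\lambda^2)\Big(\sum_a\frac{|u_a|^2}{g_a+\lambda}\Big)^2\right\}, \tag{22}
$$

where $u_a$ now denotes the components of the single vector $u$. The Petermann factor of the resonance is $r^{-2}$ with $r=|c|$.

The case of equivalent channels, $g_a=g$ and $h_a=h$, is a delicate limit of the formula in [7], where it was written out only for $M=1,2$. Here it requires only an average over $\omega=u^Tu/s$. Splitting $u$ into real and imaginary parts shows that ${\rm Re}\,\omega$ has density proportional to $(1-({\rm Re}\,\omega)^2)^{M/2-1}$, and that the conditional mean of $({\rm Im}\,\omega)^2$ is $(1-({\rm Re}\,\omega)^2)/M$. In terms of the modified Bessel function,

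$$
\langle e^{\xi{\rm Re}\,\omega}\rangle={\cal I}(\xi)=\Gamma\big(\tfrac{M+1}2\big)\big(\tfrac2\xi\big)^{\frac{M-1}2}I_{\frac{M-1}2}(\xi),\qquad
\langle|\omega|^2e^{\xi{\rm Re}\,\omega}\rangle={\cal I}-\frac{M-1}\xi\,{\cal I}' .
$$

With $\xi=2shr/(1-r^2)$, the joint density of $s>0$ and $r\in(0,1)$ for any $M$ is

$$
\begin{aligned}
P(s,r)={}&\frac{2^Ms^{M+1}}{(M-1)!}\,\frac{r^3\,e^{-2gs/(1-r^2)}}{(1-r^2)^{3+M/2}}\int_{-1}^1d\lambda\,(1-\lambda^2)(g+\lambda)^{M-2}e^{-2s\lambda}\\
&\times\left\{\big[g^2-\lambda^2+r^2(g+\lambda)^2\big]{\cal I}(\xi)-\Big[2hr(g+\lambda)+\frac{(M-1)h^2}\xi\Big]{\cal I}'(\xi)\right\},
\end{aligned}\tag{23}
$$

and the width distribution is $\int_0^1P(s,r)\,dr$.

Two known cases test this expression, including its normalization. For $M=1$ the $\lambda$-integral is elementary, and the substitution $r^{-2}=1+t$ gives the formula of Fyodorov and Osman [10] for every $g$. For $M=2$ and $g=1$, integration over $r$ and one integration by parts in $\mu=1+\lambda$ give

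$$
\int_0^2\mu(2-\mu)e^{-2s\mu}\,d\mu=\frac{2s-1+(2s+1)e^{-4s}}{4s^3},
$$

which is the perfect-coupling result of [7].

For $k=2$ the formula determines how resonances repel. Put $\delta=\zeta_2-\zeta_1$, $t=-2iu_1^\dagger u_2$ and $b=C_{12}$. Equation (7) reduces to $b\delta+c_1t=0$. Using $b$ instead of $c_1$ as an integration variable, we have

$$
R_2=\kappa_2\,\frac{4^M(s_1s_2)^{M-1}}{[(M-1)!]^2}\,|\delta|^2\left\langle\frac1{|t|^2}\int_{\|C\|<1}d^2b\,d^2c_2\,{\cal W}\right\rangle_U,\qquad C=\begin{pmatrix}-b\delta/t&b\\ b&c_2\end{pmatrix}, \tag{24}
$$

with $\kappa_2=1/6300\pi^4$. Fix $\zeta_1=\zeta$, with $s=-{\rm Im}\,\zeta$, and let $\delta\to0$.

Define $J_M(s)$ as the value of $\int d^2b\,d^2c_2\,{\cal W}$ at $\zeta_1=\zeta_2=\zeta$ and $C_{11}=0$, averaged over $u_1,u_2$ of squared length $s$. For $M=1$ their phases are independent. For $M\ge2$ they form a uniformly distributed orthogonal pair.

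For $M=1$ we have $|t|^2=4s_1s_2$, and bounded convergence applies directly to (24).

For $M\ge2$ the variable $\tau=|t|^2/4s_1s_2$ has density $(M-1)(1-\tau)^{M-2}$ on $[0,1]$. The average in (24) is then

$$
\frac{M-1}{4s_1s_2}\int_0^1\frac{d\tau}\tau\,(1-\tau)^{M-2}\,J(\delta,\tau),
$$

where $J(\delta,\tau)$, the conditional mean of the inner integral, is bounded. Fix a small $\varepsilon>0$ and split the range of $\tau$.

- For $\tau<|\delta|^2$, the condition $|C_{11}|<1$ gives $|b|<|t/\delta|$. Hence $J=O(\tau/|\delta|^2)$, and this range contributes $O(1)$.
- The ranges $|\delta|^2<\tau<|\delta|^2/\varepsilon$ and $\tau>\varepsilon$ contribute $O(\ln(1/\varepsilon))$.
- For $|\delta|^2/\varepsilon<\tau<\varepsilon$, the quantities $\delta$, $t$ and $C_{11}$ are all small. By bounded convergence, $J(\delta,\tau)-J_M(s)$ tends to zero uniformly on this range as $\varepsilon\to0$.

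Dividing by $\ln(1/|\delta|)$, and letting first $\delta\to0$ and then $\varepsilon\to0$, we obtain

$$
R_2(\zeta,\zeta+\delta)\simeq
\begin{cases}
\dfrac{\kappa_2\,J_1(s)}{s^2}\;|\delta|^2, & M=1,\\[3mm]
\dfrac{\kappa_2\,2^{2M-1}(M-1)\,s^{2M-4}\,J_M(s)}{[(M-1)!]^2}\;|\delta|^2\ln\dfrac1{|\delta|}, & M\ge2 .
\end{cases}\tag{25}
$$

To complete the proof of (25) we show that $J_M(s)>0$. At $\zeta_1=\zeta_2$, $C_{11}=0$ and fixed $U$, Eq. (21) defines a real-analytic function of $(b,c_2)$ on the connected set $b\ne0$. Replace $C$ by $\rho C$ and let $\rho\to\infty$. By (11),

$$
\rho^{-8}F\to(2s)^8\,|\det C|^4\int dQ\,e^{-2s(\lambda_1+\lambda_2)}\prod_{a,j}(g_a+\lambda_j)>0 .
$$

So $F$ is not identically zero, and it vanishes only on a null set. As ${\cal W}\ge0$ for $\|C\|<1$, positivity follows for every width and all couplings.

Equation (25) separates the two symmetry classes. With broken TRI the correlation functions are determinants of a smooth kernel [6], and no logarithm occurs for any $M$. With TRI the logarithm known for strongly non-Hermitian symmetric matrices [14,15] is absent for one channel and appears as soon as a second channel is opened.

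This also restricts the form that any solution can take. A nonnegative, twice continuously differentiable function that vanishes at $\delta=0$ is $O(|\delta|^2)$. For $M\ge2$, therefore, the functions (19) cannot be written as determinants or Pfaffians of a twice continuously differentiable kernel.

Our proof uses the Gaussian distribution of $H$. We expect (19) to hold for other real symmetric ensembles with GOE local statistics, but this is not shown here. We have also not reduced the integrals for $k\ge2$ to known special functions.

**References**

[1] U. Kuhl, R. Höhmann, J. Main and H.-J. Stöckmann, Phys. Rev. Lett. **100**, 254101 (2008).

[2] J. J. M. Verbaarschot, H. A. Weidenmüller and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985).

[3] V. V. Sokolov and V. G. Zelevinsky, Nucl. Phys. A **504**, 562 (1989).

[4] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[5] Y. V. Fyodorov and H.-J. Sommers, J. Math. Phys. **38**, 1918 (1997).

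[6] Y. V. Fyodorov and B. A. Khoruzhenko, Phys. Rev. Lett. **83**, 65 (1999).

[7] H.-J. Sommers, Y. V. Fyodorov and M. Titov, J. Phys. A **32**, L77 (1999); arXiv:chao-dyn/9807015.

[8] M. S. Kurilov and P. M. Ostrovsky, arXiv:2512.18717.

[9] R. Kozhan, J. Stat. Phys. **168**, 92 (2017).

[10] Y. V. Fyodorov and M. Osman, arXiv:2105.03665.

[11] Y. Li and B. Valkó, arXiv:2310.14995.

[12] G. Akemann, Y. V. Fyodorov and D. V. Savin, arXiv:2511.21643.

[13] Y. V. Fyodorov, arXiv:2506.21058.

[14] Z. Xiao, Z. Chen and S. Ryu, arXiv:2609.00164. For a replica approach see Z. Chen, Z. Xiao, Y. Liu and S. Ryu, arXiv:2609.00162.

[15] A. B. Jaiswal, A. Pandey and R. Prakash, EPL **127**, 30004 (2019); R. Hamazaki, K. Kawabata, N. Kura and M. Ueda, Phys. Rev. Research **2**, 023286 (2020).

[16] A. Edelman, E. Kostlan and M. Shub, J. Amer. Math. Soc. **7**, 247 (1994); Y. V. Fyodorov and B. A. Khoruzhenko, Commun. Math. Phys. **273**, 561 (2007); A. Maltsev and M. Osman, arXiv:2310.11429.

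[17] E. Brézin and S. Hikami, Commun. Math. Phys. **223**, 363 (2001).

[18] R. J. Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, 1982), Ch. 2; M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004), Ch. 17.
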